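\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Ob}{\overline{\Omega}}

\begin{document}

\title{A short proof of the initial trace theorems\\
for a semilinear heat equation on a half space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short, self-contained proofs of the two main theorems of Hisa, Ishige, and Takahashi
on nonnegative solutions of $\partial_tu=\Delta u+u^p$ in a half space with zero Dirichlet data.
Their necessary conditions for solvability, including the three critical cases, all follow from one
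inequality, which bounds the initial mass of any bounded set by the weighted volumes of its
neighborhoods. The trace theorem is proved independently of these conditions.
We also show that one logarithmic estimate is false in the range stated in the arXiv version
of their paper, and we prove it in its optimal form.
\end{abstract}

\noindent{\it MSC:} 35K58, 35A01, 35K20

\noindent{\it Keywords:} initial trace, semilinear heat equation, half space, necessary conditions

\section{Introduction}
Let $N\ge1$, $p>1$, $T\in(0,\infty]$, and $\Omega:=\{x=(x',x_N)\in\R^N: x_N>0\}$.
We consider nonnegative solutions of
\begin{equation}\tag{E}\label{E}
\partial_tu=\Delta u+u^p\quad\mbox{in }\Omega\times(0,T),\qquad
u=0\quad\mbox{on }\partial\Omega\times(0,T),
\end{equation}
and of the Cauchy--Dirichlet problem
\begin{equation}\tag{P}\label{P}
\mbox{$u$ solves \eqref{E}},\qquad x_Nu(x,0)=\mu\quad\mbox{on }\Ob,
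\end{equation}
where $\mu$ is a nonnegative Radon measure on $\Ob$. Put $p_d:=1+2/d$.
Hisa, Ishige, and Takahashi \cite{HIT} established two basic facts.
\begin{itemize}
\item[(A)] Every solution of \eqref{E} solves \eqref{P} for exactly one $\mu$,
namely the initial trace of $x_Nu$.
\item[(B)] If \eqref{P} has a supersolution, then $\mu$ obeys a scale invariant bound on balls,
with further restrictions when $p=p_N$, $p=p_{N+1}$, or $p\ge2$.
\end{itemize}
Our aim is to prove (A) and (B) by a direct argument which treats all exponents, and
interior and boundary points, at the same time.

\subsection{Earlier proofs}
In the whole space, necessary conditions of type (B) go back to Baras and Pierre \cite{BP};
see \cite{HI18,FHIL} for later proofs and for initial traces.

The proof of (B) in \cite{HIT} has four stages. Balls far from $\partial\Omega$ are handled by
comparing the Dirichlet heat kernel at two different times. The estimate is carried to the
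boundary by restarting the solution and covering. The case $p=p_{N+1}$ needs a second
integral inequality, and the case $p=2$ is reduced to dimension one.
Statement (A) is then deduced from (B) with the help of parabolic boundary regularity and the
Besicovitch covering lemma.

Hisa and Ishige \cite{HI24} extended the theory to uniformly $C^2$ domains, which we do not
consider, and refined some of the estimates. They obtain (B) from a weak formulation and cut-off
functions. There are separate arguments for interior points, for boundary layers, and for
$p=p_{N+1}$, the last of which uses sliding supports and lower bounds for solutions.

\subsection{Notation and definition of solutions}
We keep the setting of \cite{HIT}. Write $Q_T:=\Omega\times(0,T)$ and
$B_\Omega(z,r):=\{y\in\Ob:|y-z|<r\}$, and let $e_N$ be the last coordinate vector.
The class of nonnegative Radon measures on $\Ob$ is $\M$, and $C_0(\R^N)$ consists of the
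continuous functions with compact support.
With $\Gamma(x,t):=(4\pi t)^{-N/2}e^{-|x|^2/4t}$, the Dirichlet heat kernel of $\Omega$ is
\[
G(x,y,t)=\Gamma(x-y,t)-\Gamma(x-(y',-y_N),t)=\Gamma(x-y,t)\big(1-e^{-x_Ny_N/t}\big).
\]
For $x\in\Omega$, $y\in\Ob$, and $t>0$, set
\begin{equation}\label{K}
K(x,y,t):=\frac{x_N}{t}\,\Gamma(x-y,t)\int_0^1e^{-\theta x_Ny_N/t}\,d\theta .
\end{equation}
Thus $G=y_NK$, and $K=\partial_{y_N}G$ when $y_N=0$, so $K$ is the kernel used in \cite{HIT}.

\begin{definition}
Let $u$ be nonnegative, measurable, and finite almost everywhere in $Q_T$.
\begin{itemize}
\item[(i)] We call $u$ a solution of \eqref{E} in $Q_T$ if
\begin{equation}\label{defE}
u(x,t)=\int_\Omega G(x,y,t-\tau)u(y,\tau)\,dy+\int_\tau^t\!\int_\Omega G(x,y,t-s)u(y,s)^p\,dy\,ds
\end{equation}
for almost all (a.a.) $(x,t)\in Q_T$ and a.a.\ $\tau\in(0,t)$.
\item[(ii)] Given $\mu\in\M$, we call $u$ a solution of \eqref{P} in $Q_T$ if
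\begin{equation}\label{defP}
u(x,t)=\int_{\Ob}K(x,y,t)\,d\mu(y)+\int_0^t\!\int_\Omega G(x,y,t-s)u(y,s)^p\,dy\,ds
\end{equation}
for a.a.\ $(x,t)\in Q_T$, and a supersolution if the left side is at least the right side
almost everywhere.
\end{itemize}
\end{definition}
By Fubini's theorem the order of the two quantifiers in (i) does not matter.

\subsection{Main results}
The first theorem is \cite[Theorem~1.1]{HIT}. All references to \cite{HIT} are to its arXiv version.

\begin{theorem}\label{T1}
Let $N\ge1$, $p>1$, and $T\in(0,\infty]$.
\begin{itemize}
\item[\rm(i)] For each solution $u$ of \eqref{E} in $Q_T$ there is exactly one $\nu\in\M$ with
\begin{equation}\label{trace}
\operatorname*{ess\,lim}_{t\to+0}\int_\Omega y_Nu(y,t)\phi(y)\,dy=\int_{\Ob}\phi\,d\nu
\quad\mbox{for all }\phi\in C_0(\R^N),
\end{equation}
and $u$ is a solution of \eqref{P} in $Q_T$ with $\mu=\nu$.
\item[\rm(ii)] Each solution of \eqref{P} in $Q_T$ is a solution of \eqref{E} in $Q_T$,
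and \eqref{trace} holds for it with $\nu=\mu$.
\end{itemize}
\end{theorem}

The second is \cite[Theorem~1.2]{HIT}, with a necessary correction in assertion (i).

\begin{theorem}\label{T2}
Let $N\ge1$, $p>1$, $T\in(0,\infty)$, and $\mu\in\M$, and suppose that \eqref{P} has a
supersolution in $Q_T$. Then, for all $z\in\Ob$ and $\sigma\in(0,\sqrt T)$,
\begin{equation}\label{scal}
\mu(B_\Omega(z,\sigma))\le\gamma_1\sigma^{-\frac2{p-1}}\int_{B_\Omega(z,\sigma)}y_N\,dy,
\end{equation}
where $\gamma_1=\gamma_1(N,p)$. Moreover, with $\gamma_2$ and $\gamma_3$ depending only on $N$:
\begin{itemize}
\item[\rm(i)] if $p=p_N$, then, for all $z\in\Ob$ and $\sigma\in(0,\sqrt T)$,
\begin{equation}\label{logint}
\mu(B_\Omega(z,\sigma))\le\gamma_2(z_N+\sigma)
\bigg[\log\bigg(e+\frac{\min\{z_N,\sqrt T\}}{\sigma}\bigg)\bigg]^{-\frac N2};
\end{equation}
\item[\rm(ii)] if $p=p_{N+1}$, then, for all $z\in\partial\Omega$ and $\sigma\in(0,\sqrt T)$,
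\[
\mu(B_\Omega(z,\sigma))\le\gamma_3\bigg[\log\bigg(e+\frac{\sqrt T}{\sigma}\bigg)\bigg]^{-\frac{N+1}2};
\]
\item[\rm(iii)] if $p\ge2$, then $\mu(\partial\Omega)=0$.
\end{itemize}
\end{theorem}

\begin{remark}\label{R1}
In \cite{HIT}, assertion (i) reads
\begin{equation}\label{printed}
z_N^{-1}\mu(B_\Omega(z,\sigma))\le\gamma(N)\big[\log\big(e+\sqrt T/\sigma\big)\big]^{-\frac N2}
\quad\mbox{for $z_N\ge3\sigma$ and $\sigma\in(0,\sqrt T)$}.
\end{equation}
For $z_N\ge\sqrt T$ this follows from \eqref{logint}. In the full range $z_N\ge3\sigma$ it is
\emph{false}, as we show in Section~5. (Proposition~3.1 of \cite{HIT} assumes $z_N\ge\sqrt T$,
and this assumption is dropped in (3.7) there.)
The form \eqref{logint} is due to Hisa and Ishige \cite[Theorem~1.2]{HI24}, who quote
\eqref{printed} only for $z_N\ge3\sqrt T$. We also show in Section~5 that \eqref{logint} is
optimal, up to the constant, for every $z$, $\sigma$, and $T$.
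\end{remark}

Every part of Theorem~\ref{T2} comes from the next result. For a nonempty bounded Borel set
$E\subset\Ob$ and $t>0$, put
\[
E(t):=\bigcup_{z\in E}B_\Omega(z,\sqrt t),\qquad V_E(t):=\int_{E(t)}y_N\,dy .
\]

\begin{theorem}\label{T3}
Let $N\ge1$, $p>1$, $T\in(0,\infty]$, and $\mu\in\M$. If \eqref{P} has a supersolution in $Q_T$,
then every nonempty bounded Borel set $E\subset\Ob$ satisfies
\begin{equation}\label{master}
\mu(E)\le\gamma\bigg(\int_0^T\frac{dt}{V_E(t)^{p-1}}\bigg)^{-\frac1{p-1}},
\end{equation}
where $\gamma=\gamma(N,p)$. In particular, $\mu(E)=0$ if the integral diverges.
\end{theorem}

The idea is to integrate the Duhamel formula over $E(t)$ against the weight $x_N$.
For this weight the heat flow conserves mass, and a fixed fraction of the mass placed anywhere
in a ball of radius $\sqrt t$ is still in that ball up to time $t$, even if the ball meets
$\partial\Omega$. H\"older's inequality then gives $F'\ge cV_E^{1-p}F^p$ for a function $F$
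with $F(0)=\mu(E)$, and \eqref{master} follows. The exponents $p_N$, $p_{N+1}$, and $2$ arise because
$V_E(t)$ is of order $t^{N/2}$ for an interior point, $t^{(N+1)/2}$ for a boundary point,
and $t$ for a piece of the boundary.
For Theorem~\ref{T1} we use only that $u$ is finite at a later point $(x_0,t_0)$:
the kernel $K(x_0,\cdot,t_0-\cdot)$ then dominates every limit that has to be taken.

Several ingredients have precedents. The reduction of a critical case to a scalar differential
inequality appears in Laister and Sier\.z\k{e}ga \cite{LS}, in \cite{FHIL,HIT}, and, with cut-off
functions, in Ikeda and Sobajima \cite{IS}. The closest earlier result to \eqref{master} is
\cite[Theorem~1.3]{HI24}, which bounds the mass of a layer along a compact boundary by an
integral of the same type. Volume integrals also serve as criteria for global
nonexistence on graphs and manifolds \cite{GHHS,QS}.
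Local bounds are derived from the positivity of $K$ in \cite[Lemma~2.2]{HI24}, and the
compactness step in Section~4 is modeled on the classical proof of Widder's theorem \cite{Wi}.
What we add is the use of the sets $E(t)$ with Lemma~\ref{L2}, which removes the cut-off
functions, coverings, and case distinctions from (B), and the domination argument for (A).

Section~2 contains two lemmas on $K$. Theorems~\ref{T3} and~\ref{T2} are proved in Section~3,
and Theorem~\ref{T1} in Section~4. Section~5 justifies Remark~\ref{R1} and is not used in these proofs.

\section{Preliminaries}
The letters $c$ and $C$ stand for positive constants. Outside Section~4 they depend
only on $N$ and $p$, and $a\asymp b$ means $cb\le a\le Cb$.
Since $(1+a)^{-1}\le\int_0^1e^{-\theta a}\,d\theta\le1$ for $a\ge0$, formula \eqref{K} gives
\begin{equation}\label{bounds}
\frac{x_N}{t+x_Ny_N}\,\Gamma(x-y,t)\le K(x,y,t)\le\frac{x_N}{t}\,\Gamma(x-y,t).
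\end{equation}
For each $x\in\Omega$ the function $K(x,\cdot,\cdot)$ is continuous and positive on
$\Ob\times(0,\infty)$, so it has a positive minimum on every compact subset.

\begin{lemma}\label{L1}
For $x\in\Omega$, $y\in\Ob$, $t,s>0$, and $\phi\in C_0(\R^N)$,
\begin{gather}
\int_\Omega G(x,w,t)K(w,y,s)\,dw=K(x,y,t+s),\label{semi}\\
\lim_{t\to+0}\int_\Omega w_NK(w,y,t)\phi(w)\,dw=\phi(y).\label{delta}
\end{gather}
\end{lemma}

\begin{proof}
For $y\in\Omega$, \eqref{semi} is the semigroup law of $G$ divided by $y_N$, and reflection gives
\[
\int_\Omega w_NK(w,y,t)\,dw=\frac1{y_N}\int_{\R^N}w_N\Gamma(w-y,t)\,dw=1.
\]
By \eqref{bounds} and dominated convergence, \eqref{semi} and the identity
$\int_\Omega w_NK(w,y,t)\,dw=1$ extend to $y\in\partial\Omega$.
The probability measure $w_NK(w,y,t)\,dw$ gives the set $\{|w-y|>\delta\}$ mass at most
$t^{-1}\int_{|w-y|>\delta}w_N^2\Gamma(w-y,t)\,dw$, which tends to $0$ with $t$ for each $\delta>0$.
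This proves \eqref{delta}.
\end{proof}

\begin{lemma}\label{L2}
There is $c_*=c_*(N)>0$ such that
\[
\int_{B_\Omega(z,r)}x_NK(x,y,t)\,dx\ge c_*
\quad\mbox{whenever $z\in\Ob$, $y\in B_\Omega(z,r)$, and $0<t\le r^2$}.
\]
\end{lemma}

\begin{proof}
The ball $B$ with center $z+\frac r2e_N$ and radius $\frac r4$ lies in $B_\Omega(z,r)$.
Put $\lambda:=\sqrt t/r\le1$ and $D:=(1-\lambda)y+\lambda B$.
Then $D$ is a ball of radius $\sqrt t/4$, and $D\subset B_\Omega(z,r)$ by convexity.
Every $x\in D$ satisfies $|x-y|\le2\sqrt t$ and $x_N\ge\sqrt t/4$.
Hence $t\le16x_N^2$ and $y_N\le9x_N$, and \eqref{bounds} yields
\[
x_NK(x,y,t)\ge\tfrac1{25}\Gamma(x-y,t)\ge\tfrac1{25e}(4\pi t)^{-\frac N2}\quad\mbox{for }x\in D.
\]
Integration over $D$ finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{T2}}
We begin with the general inequality.

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $u$ be a supersolution. We may assume that $\mu(E)>0$. Define
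\[
F(t):=\mu(E)+\int_0^t\!\int_{E(s)}y_Nu(y,s)^p\,dy\,ds,\qquad 0\le t<T.
\]
Given $t<T$, choose $(x_0,t_0)\in Q_T$ with $t_0>t$ at which $u$ is finite and the supersolution
inequality holds. The quotient $G(x_0,y,t_0-s)/y_N=K(x_0,y,t_0-s)$ has a positive lower bound
for $(y,s)\in E(t)\times(0,t)$, so $F(t)<\infty$.
Thus $F$ is positive and locally absolutely continuous on $[0,T)$.

Each $y\in E(t)$ belongs to a ball $B_\Omega(z,\sqrt t)\subset E(t)$. By Lemma~\ref{L2},
\[
\int_{E(t)}x_NK(x,y,t-s)\,dx\ge c_*\quad\mbox{for $y\in E(t)$ and $0\le s<t$}.
\]
Multiply the supersolution inequality by $x_N$ and integrate over $E(t)$.
Since $G=y_NK$ and $E\subset E(s)\subset E(t)$ for $0<s<t$, Tonelli's theorem gives
\[
\int_{E(t)}x_Nu(x,t)\,dx\ge c_*F(t)\quad\mbox{for a.a.\ }t\in(0,T).
\]
By H\"older's inequality, for a.a.\ $t\in(0,T)$,
\[
F'(t)=\int_{E(t)}x_Nu(x,t)^p\,dx
\ge V_E(t)^{1-p}\bigg(\int_{E(t)}x_Nu(x,t)\,dx\bigg)^p\ge c_*^p\,V_E(t)^{1-p}F(t)^p.
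\]
Dividing by $F^p$ and integrating, we get
\[
\mu(E)^{1-p}\ge F(0)^{1-p}-F(t)^{1-p}\ge(p-1)c_*^p\int_0^tV_E(s)^{1-p}\,ds .
\]
Letting $t\to T$ gives \eqref{master}.
\end{proof}

It remains to compute volumes. We have $\int_{B_\Omega(z,r)}y_N\,dy\asymp r^N(z_N+r)$ for
$z\in\Ob$ and $r>0$; for the lower bound, integrate over the ball $B$ in the proof of Lemma~\ref{L2}.
If $E=B_\Omega(z,\sigma)$, then $E(t)$ lies between the sets $B_\Omega(z,r)$ with
$r=(\sigma+\sqrt t)/2$ and $r=\sigma+\sqrt t$. Therefore
\begin{equation}\label{vol}
V_E(t)\asymp(\sigma^2+t)^{\frac N2}\big(z_N+\sqrt{\sigma^2+t}\,\big)
\quad\mbox{for }E=B_\Omega(z,\sigma).
\end{equation}
We also note that
\begin{equation}\label{log}
\int_0^{R^2}\frac{dt}{\sigma^2+t}=\log\bigg(1+\frac{R^2}{\sigma^2}\bigg)
\ge\frac12\log\bigg(e+\frac R\sigma\bigg)\quad\mbox{for }R\ge\sigma .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T2}]
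Take $E=B_\Omega(z,\sigma)$ in \eqref{master}.
For $t<\sigma^2$, \eqref{vol} gives $V_E(t)\le C\int_Ey_N\,dy$.
Keeping only the interval $(0,\sigma^2)$ in \eqref{master}, we obtain \eqref{scal}.

If $p=p_N$, let $R:=\max\{\sigma,\min\{z_N,\sqrt T\}\}\le\sqrt T$. For $t<R^2$, \eqref{vol} gives
\[
V_E(t)^{1-p}\ge c(z_N+\sigma)^{-\frac2N}(\sigma^2+t)^{-1},
\]
and (i) follows from \eqref{master} and \eqref{log}.

If $p=p_{N+1}$ and $z_N=0$, then $V_E(t)^{1-p}\ge c(\sigma^2+t)^{-1}$ for all $t>0$.
So (ii) follows from \eqref{master} and \eqref{log} with $R=\sqrt T$.

Finally, take $E=\partial\Omega\cap B_\Omega(0,R)$ with $R>0$ arbitrary.
Since $y_N<\sqrt t$ on $E(t)$, we have $V_E(t)\le C(R+1)^{N-1}t$ for $t<1$.
If $p\ge2$, the integral in \eqref{master} diverges at $t=0$, and $\mu(E)=0$. This proves (iii).
\end{proof}

\section{Proof of Theorem~\ref{T1}}
In this section constants may depend on $\phi$ and on the points that have been fixed.
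We prove (ii) first.

\begin{proof}[Proof of Theorem~\ref{T1}\,{\rm(ii)}]
For a.a.\ $\tau$, identity \eqref{defP} holds at $(y,\tau)$ for a.a.\ $y$.
For such $\tau$, all $x\in\Omega$, and all $t\in(\tau,T)$, Tonelli's theorem and \eqref{semi} give
\[
\int_\Omega G(x,y,t-\tau)u(y,\tau)\,dy
=\int_{\Ob}K(x,y,t)\,d\mu(y)+\int_0^\tau\!\int_\Omega G(x,y,t-s)u(y,s)^p\,dy\,ds.
\]
Adding the last term of \eqref{defE} to both sides and using \eqref{defP}, we see that $u$ solves \eqref{E}.

Fix $(x_0,t_0)\in Q_T$ at which \eqref{defP} holds and $u$ is finite.
Let $\phi\in C_0(\R^N)$ and $\Phi(y,t):=\int_\Omega x_NK(x,y,t)\phi(x)\,dx$.
As $\phi$ has compact support and $K$ is positive and continuous,
\[
x_N|\phi(x)|\le Cx_NK(x_0,x,t_0-t)=CG(x_0,x,t_0-t)\quad\mbox{for $x\in\Omega$ and $0<t\le t_0/2$}.
\]
By \eqref{semi}, it follows that
\begin{equation}\label{dom}
|\Phi(y,t-s)|\le\int_\Omega x_NK(x,y,t-s)|\phi(x)|\,dx\le CK(x_0,y,t_0-s)
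\end{equation}
for $y\in\Ob$ and $0\le s<t\le t_0/2$. Since $u(x_0,t_0)<\infty$, this justifies Fubini's theorem,
and \eqref{defP} gives, for a.a.\ $t<t_0/2$,
\[
\int_\Omega x_Nu(x,t)\phi(x)\,dx
=\int_{\Ob}\Phi(y,t)\,d\mu(y)+\int_0^t\!\int_\Omega\Phi(y,t-s)\,y_Nu(y,s)^p\,dy\,ds.
\]
Let $t\to+0$. The first term on the right tends to $\int_{\Ob}\phi\,d\mu$ by \eqref{delta} and
dominated convergence, with the $\mu$-integrable majorant $CK(x_0,\cdot,t_0)$.
By \eqref{dom}, the second is bounded in absolute value by
$C\int_0^t\int_\Omega G(x_0,y,t_0-s)u(y,s)^p\,dy\,ds$.
This tends to $0$, because the integral over $(0,t_0)$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}\,{\rm(i)}]
A measure in $\M$ is determined by its integrals against $C_0(\R^N)$, so at most one $\nu$
satisfies \eqref{trace}. By (ii), it suffices to find $\nu\in\M$ such that $u$ solves \eqref{P} with $\mu=\nu$.

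Choose $\tau_j\downarrow0$ and a set $A$ of full measure in $Q_T$ such that, with
$d\nu_j:=y_Nu(y,\tau_j)\,dy$,
\begin{equation}\label{Ej}
\infty>u(x,t)=\int_{\Ob}K(x,y,t-\tau_j)\,d\nu_j(y)
+\int_{\tau_j}^t\!\int_\Omega G(x,y,t-s)u(y,s)^p\,dy\,ds
\end{equation}
whenever $(x,t)\in A$ and $\tau_j<t$. Apply this at any one point $(x,t)\in A$.
By the positivity of $K$, the measures $\nu_j$ with $\tau_j\le t/2$ are uniformly bounded on each compact set.
By the weak compactness of Radon measures \cite[Section~1.9]{EG}, we may pass to a subsequence
and find $\nu\in\M$ with $\int\psi\,d\nu_j\to\int\psi\,d\nu$ for every compactly supported
continuous function $\psi$ on $\Ob$.

Now fix any $(x,t)\in A$, and choose $(x_0,t_0)\in A$ with $t_0>t$.
For $0\le\tau\le t/2$ we have $(t-\tau)^{-1}-(t_0-\tau)^{-1}\ge t^{-1}-t_0^{-1}>0$.
Hence, by \eqref{bounds}, there is $\delta>0$ such that
\begin{equation}\label{ratio}
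\frac{K(x,y,t-\tau)}{K(x_0,y,t_0-\tau)}
\le C(1+y_N)\exp\bigg(\frac{|x_0-y|^2}{4(t_0-\tau)}-\frac{|x-y|^2}{4(t-\tau)}\bigg)
\le Ce^{-\delta|y|^2}
\end{equation}
for all $y\in\Ob$ and $\tau\in[0,t/2]$.
Let $\chi_R(y):=\min\{1,(R+1-|y|)_+\}$. For $\tau_j\le t/2$, \eqref{ratio} and \eqref{Ej} at $(x_0,t_0)$ give
\[
0\le\int_{\Ob}(1-\chi_R(y))K(x,y,t-\tau_j)\,d\nu_j(y)\le Ce^{-\delta R^2}u(x_0,t_0).
\]
Also $K(x,\cdot,t-\tau_j)\to K(x,\cdot,t)$ uniformly on compact subsets of $\Ob$.
Letting $j\to\infty$ in \eqref{Ej}, with monotone convergence in its last term, we find
\[
0\le u(x,t)-\int_{\Ob}\chi_R(y)K(x,y,t)\,d\nu(y)-\int_0^t\!\int_\Omega G(x,y,t-s)u(y,s)^p\,dy\,ds
\le Ce^{-\delta R^2}.
\]
As $R\to\infty$, this becomes \eqref{defP} with $\mu=\nu$ at the point $(x,t)$.
\end{proof}

\section{Optimality of the necessary conditions}
We show that \eqref{master} is attained on every ball, up to a constant.
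The supersolution below is of the standard type used in \cite{We} and \cite[Theorem~5.1]{HIT}.

\begin{proposition}\label{P1}
Let $z\in\Ob$, $\sigma>0$, $T\in(0,\infty]$, and $E=B_\Omega(z,\sigma)$.
If $I:=\int_0^TV_E(t)^{1-p}\,dt$ is finite, then there is $\mu\in\M$ with
$\mu(E)\ge cI^{-1/(p-1)}$ for which \eqref{P} has a supersolution in $Q_T$.
\end{proposition}

\begin{proof}
We first check that $K(x,z,s)\le Cs^{-N/2}(z_N+\sqrt s)^{-1}$.
If $z_N\ge\sqrt s$, this follows from $K(x,z,s)\le\Gamma(x-z,s)/z_N$.
Otherwise it follows from \eqref{bounds} and $x_N\le\sqrt s+|x-z|$.
By \eqref{vol}, the function $w(x,t):=K(x,z,t+\sigma^2)$ therefore satisfies $w(x,t)\le C_0/V_E(t)$
with $C_0=C_0(N)$.

Define $\epsilon>0$ by $2^p(C_0\epsilon)^{p-1}I=1$, and put $d\mu:=\epsilon y_Nw(y,0)\,dy$ and
$u:=2\epsilon w$. By \eqref{semi}, the right side of \eqref{defP} is at most
\[
\epsilon w(x,t)+(2\epsilon)^pC_0^{p-1}w(x,t)\int_0^tV_E(s)^{1-p}\,ds\le2\epsilon w(x,t)=u(x,t).
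\]
So $u$ is a supersolution, and $\mu(E)\ge c_*\epsilon$ by Lemma~\ref{L2}.
\end{proof}

We can now justify Remark~\ref{R1}. Let $p=p_N$ and $a:=z_N+\sigma$. By \eqref{vol},
\[
I\le Ca^{-\frac2N}\int_0^{\min\{a^2,T\}}\frac{dt}{\sigma^2+t}+C\int_{a^2}^\infty t^{-1-\frac1N}\,dt
\le Ca^{-\frac2N}\log\bigg(e+\frac{\min\{z_N,\sqrt T\}}{\sigma}\bigg).
\]
Thus the measure in Proposition~\ref{P1} satisfies the reverse of \eqref{logint}, with another
constant depending only on $N$.

This bound on $I$ also holds for $T=\infty$. Taking $T=\infty$, $z=3e_N$, and $\sigma=1$,
we obtain a single measure $\mu$ with $\mu(B_\Omega(3e_N,1))>0$ for which \eqref{P} has a
supersolution in every $Q_T$. The right side of \eqref{printed} tends to $0$ as $T\to\infty$,
so \eqref{printed} fails for this measure when $T$ is large.
For fixed $z\in\Omega$ and $T$, however, the logarithms in \eqref{logint} and \eqref{printed} are
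asymptotically equal as $\sigma\to0$. The application to optimal singularities in
\cite[Theorem~5.6]{HIT} is therefore unaffected.

\end{document}
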